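# RESIDUAL EMPIRICAL PROCESSES IN REGRESSION: A DONSKER THEOREM WITH PROPORTIONALLY MANY PARAMETERS

Claude

*Autonomous unpublished manuscript*

Many checks of a regression model are based on the empirical distribution of its residuals or fitted values. Existing weak convergence theory for this distribution requires the number of parameters $p$ to be a vanishing fraction of the sample size $n$. A functional central limit theorem is proved here for $p/n\to\kappa\in(0,1)$, for M-estimators with Gaussian covariates and a convex, piecewise smooth loss. The loss need not be differentiable or strictly convex, and convergence holds over every Donsker class. The limit is a Brownian bridge with an explicit correction of finite rank. For quantile and Huber regression, this gives the limit of the residual empirical process for every $\kappa$ and every continuous error distribution. For logistic regression, it gives the limit law of the Hosmer–Lemeshow grouped residuals everywhere below the threshold for existence of the maximum likelihood estimator.

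**1. Introduction.** A fitted regression model is usually assessed on the data that produced it. Residuals are compared with a proposed error distribution, or observations are grouped by fitted value and the observed and expected totals are compared, as in the test of Hosmer and Lemeshow [12]. These procedures involve discontinuous functions of the fitted coefficients. When the number $p$ of coefficients is fixed, their theory is classical: the empirical process behaves as if the coefficients were known, apart from a term linear in the estimation error (Durbin [8], Loynes [17], Randles [21]).

Portnoy [20] and Mammen [19] studied the residuals of M-estimators when $p$ grows. They found a bias that depends on the loss and that dominates the random fluctuations once $p^2/n\to\infty$. Chen and Lockhart [6] recovered the classical limit for least squares when $p^3\log^2p/n\to0$, and Tan, Guo and Zhu [23] treat weighted residual processes of diverging dimension. In all of this work $p/n\to0$.

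When $p/n\to\kappa>0$, the fitted values are not consistent, and expansions around the true coefficients fail. First-order limits in this regime are described by a small system of equations, due to El Karoui et al. [10], Donoho and Montanari [7], El Karoui [9] and Thrampoulidis, Abbasi and Hassibi [24] for robust regression, and to Sur and Candès [22] for logistic regression. Distributional approximations are also known for single residuals (Bellec and Shen [4]) and for linear functions of the coefficients (Lei, Bickel and El Karoui [15], Louart [16]). Asgari, Montanari and Saeed [1] bound large deviations of the empirical distribution of the fitted values. None of these results gives the fluctuations of that distribution at scale $n^{-1/2}$, on which tests and confidence bands depend. To our knowledge this problem has remained open, apart from least squares, where the residuals are linear in the errors.

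We solve it for Gaussian covariates, the setting of [1, 7, 22, 24]. The limit has the same form as Durbin's. In it, the entire high-dimensional part of the fit acts like two estimated scalar parameters.

The proof writes the law of the fitted sample as a weighted mixture of independent samples conditioned on a fixed number of sums. This step is a Kac–Rice calculation. Such calculations were made for empirical risks, to exponential order, by Maillard, Ben Arous and Biroli [18] and in [1], where the constraint manifold used below also appears. Our expansion of the Jacobian over subsets of $p$ observations parallels the finite-sample density of regression quantiles in Koenker and Bassett [13]. Treating conditioned sums by local limit theorems is likewise classical (see Holst [11]). We need only lower bounds near one parameter value, because a determinant identity shows that these already account for total mass one.

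Section 2 sets up the estimator and a scalar model for one fitted observation. Section 3 gives the limit theorem and applies it to linear and logistic regression. Section 4 checks the limit in two special cases and discusses its scope. All proofs are collected in the Appendix.

## 2. Notation and definitions.

2.1. *Fitted values and scores.* The data are $(y_i,a_i,z_i)$, $i=1,\dots,n$, with covariates $a_i\in\mathbb R^k$ and $z_i\in\mathbb R^q$. Here $k\ge0$ is fixed, $q$ is large and $p=k+q$. The estimator minimizes $\sum_i\ell(y_i,a_i^\top\theta+z_i^\top\beta)$, where $\ell(y,\cdot)$ is convex with subdifferential $\partial\ell(y,\cdot)$. By a *solution* we mean a triple $(\hat\theta,\hat\beta,\hat\psi)$ such that, with $\hat\eta_i=a_i^\top\hat\theta+z_i^\top\hat\beta$,

$$\hat\psi_i\in\partial\ell(y_i,\hat\eta_i),\qquad \sum_i a_i\hat\psi_i=0,\qquad \sum_i z_i\hat\psi_i=0. \tag{1}$$

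Put $\hat r=\|\hat\beta\|$ and

$$\hat P_nh=\frac1n\sum_{i=1}^n h(y_i,a_i,\hat\eta_i,\hat\psi_i).$$

If there is no unique solution, these quantities may be defined arbitrarily.

2.2. *A scalar model.* Let $\gamma=(\theta,r,\lambda)\in\mathbb R^k\times(0,\infty)^2$. Draw $(y,a)$ and, independently, $G\sim N(0,1)$. Let $(\eta,\psi)$ be the unique pair with

$$\eta+\lambda\psi=a^\top\theta+rG,\qquad \psi\in\partial\ell(y,\eta). \tag{2}$$

Both $\eta$ and $\lambda\psi$ are nondecreasing functions of $x=a^\top\theta+rG$, so $\pi=\lambda\,\partial\psi/\partial x$ lies in $[0,1]$. Finally, draw a *mark* $\xi\sim\text{Bernoulli}(\pi)$. Write $P_\gamma$ for the law of $o=(y,a,\eta,\psi,\xi)$ and $P_\gamma h$ for the mean of $h(o)$. Define

$$w=\begin{pmatrix}a\\ \eta\end{pmatrix},\qquad \zeta=\begin{pmatrix}w\psi\\ \xi\end{pmatrix}\in\mathbb R^{d},\qquad d=k+2.$$

The relevant value of $\gamma$ is determined by

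$$P_\gamma w\psi=0,\qquad P_\gamma\xi=\kappa. \tag{3}$$

Gaussian integration by parts gives, for every $\gamma$,

$$P_\gamma\xi=\frac\lambda r\,\mathrm E[G\psi]=\frac{\lambda}{r^2}P_\gamma(\eta-a^\top\theta)\psi+\frac{\lambda^2}{r^2}P_\gamma\psi^2. \tag{4}$$

Thus (3) implies $\kappa r^2=\lambda^2P_\gamma\psi^2$, and it is the usual first-order system in different notation.

2.3. *The corrected function.* Given a solution $\gamma_0=(\theta_0,r_0,\lambda_0)$ of (3), write $P=P_{\gamma_0}$. The score of the family $\{P_\gamma\}$ at $\gamma_0$ is

$$S=\Big(\frac{a^\top G}{r_0},\ \frac{G^2-1}{r_0},\ \frac{\xi}{\lambda_0}-\frac{G\psi}{r_0}\Big)^\top,$$

with $G$ recovered from $o$ by (2). For $h\in L^2(P)$, define

$$J=P\zeta S^\top,\qquad \tilde h=h-(PhS^\top)J^{-1}\zeta. \tag{5}$$

Let $\mathbb G$ be the $P$-Brownian bridge, the centered Gaussian process with covariance $Pfh-Pf\,Ph$.

## 3. Main results.

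3.1. *Assumptions.* The loss and the law of $(y,a)$ do not change with $n$. We impose four conditions.

- A1. The observations are independent and identically distributed (i.i.d.), and $z_i\sim N(0,I_q)$ is independent of $(y_i,a_i)$. Also, $\mathrm E\|a\|^4<\infty$ and $\mathrm E\,aa^\top$ is nonsingular.
- A2. The loss is measurable, and each $\ell(y,\cdot)$ is finite, convex, not affine, and $C^2$ outside a finite set. Some measurable $\psi^0(y)\in\partial\ell(y,0)$ has a finite fourth moment. For each $\theta$, $\ell(y,\cdot)$ is differentiable at $a^\top\theta$ with positive probability.
- A3. For some $\kappa\in(0,1)$, $p/n=\kappa+o(n^{-1/2})$.
- A4. The system (3) has a solution $\gamma_0$.

REMARKS.

1. A1 covers Gaussian covariates with any mean and any nonsingular covariance, when the response depends on a fixed number of linear combinations of them. After a change of basis, which leaves the fitted values unchanged, these combinations and the intercept make up $a$. The fitted model need not be correct.
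2. A3 holds for $p=\lfloor\kappa n\rfloor$. The rate is there so that we can center at a law that does not depend on $n$.
3. A4 is the standard hypothesis of the first-order theory. We verify it in both applications below.

3.2. *Functional central limit theorem.*

RESULT 1. *Assume* A1–A4. *Then $J$ is nonsingular, and* (1) *has a unique solution with probability tending to one. For every $P$-Donsker class $\mathcal H$ of functions of $(y,a,\eta,\psi)$,*

$$\big\{\sqrt n(\hat P_nh-Ph)\big\}_{h\in\mathcal H}\xrightarrow{\mathcal L}\{\mathbb G\tilde h\}_{h\in\mathcal H}\qquad\text{in }\ell^\infty(\mathcal H).$$

*Jointly with this, $\sqrt n(\hat\theta-\theta_0,\hat r-r_0)$ converges to the first $k+1$ coordinates of $-J^{-1}\mathbb G\zeta$.*

REMARKS.

1. The row vector $PhS^\top$ and the matrix $J$ are the derivatives of $P_\gamma h$ and $P_\gamma\zeta$ at $\gamma_0$. Hence (5) is the classical correction for estimating $\gamma$ from the equations $\sum_iw_i\psi_i=0$ and $\sum_i\xi_i=p$. Its rank is at most $k+2$, however large $q$ is.
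2. No continuity is required of the functions in $\mathcal H$. The condition on the class is the same as for an i.i.d. sample from $P$.
3. For smooth losses the marks are not observable, but their randomness contributes to the limiting variance. Section 4 gives an example.

3.3. *Residuals in the linear model.* Let $Y_i=b_0+x_i^\top b+\varepsilon_i$, where the $x_i$ are i.i.d. nonsingular Gaussian vectors in $\mathbb R^{p-1}$. The errors are i.i.d., independent of the covariates, and have a fixed continuous distribution function. Fit the intercept and slopes by minimizing the sum of $\rho(\text{residual})$, where $\rho$ is convex, $C^2$ outside a finite set, and uniquely minimized at zero. Suppose that either $\rho$ is Lipschitz, or $\rho(t)=t^2/2$ and $\mathrm E\varepsilon^4<\infty$.

By equivariance, the residuals are those of Section 2 with $y=\varepsilon$, $a=1$ and $\ell(y,t)=\rho(y-t)$. Let $\hat F_n$ be their empirical distribution function, and let $\rho'_+$ be the right derivative of $\rho$.

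RESULT 2. *In this model* A4 *holds for every $\kappa\in(0,1)$. Put $x_t=t+\theta_0+\lambda_0\rho'_+(t)$ and $F(t)=\Pr\{\varepsilon+r_0G\le x_t\}$, and let $f_*$ be the density of $\varepsilon+r_0G$. Under* A3, *$\sqrt n(\hat F_n-F)$ converges in $\ell^\infty(\mathbb R)$ to*

$$t\mapsto \mathbb G1\{y-\eta\le t\}-\big(f_*(x_t),\ r_0f_*'(x_t),\ \rho'_+(t)f_*(x_t)\big)J^{-1}\mathbb G\zeta .$$

For Huber and quantile losses, the errors need neither moments nor a density. The continuous mapping theorem gives the limit of the Kolmogorov–Smirnov statistic $\sqrt n\sup_t|\hat F_n(t)-F(t)|$.

3.4. *Grouped residuals in logistic regression.* Let $\sigma(t)=e^t/(1+e^t)$ and $\Pr\{y=1\mid x\}=\sigma(b_0+x^\top b)$, with $y\in\{0,1\}$ and $x$ as in Section 3.3. Suppose that the mean and variance of $b_0+x^\top b$ are fixed. The maximum likelihood fit has $\ell(y,t)=\log(1+e^t)-yt$, so that $\psi=\sigma(\eta)-y$. We take $a$ to consist of $1$ and the standardized value of $x^\top b$, or $a=1$ if $b=0$. The threshold of Candès and Sur [5] for existence of the estimator is

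$$\kappa_*=\inf_\theta\mathrm E\big[\{(2y-1)a^\top\theta+G\}_-^2\big].$$

Fix a number of groups $L$. Let $\tau_j$ and $\hat\tau_j$ be the $j/L$ quantiles of $\eta$ under $P$ and $\hat P_n$, taken to be $-\infty$ for $j=0$ and $\infty$ for $j=L$. Define

$$\hat D_j=\frac1n\sum_i\{y_i-\sigma(\hat\eta_i)\}1\{\hat\tau_{j-1}<\hat\eta_i\le\hat\tau_j\},\qquad D_j=-P\psi1\{\tau_{j-1}<\eta\le\tau_j\}.$$

RESULT 3. *In this model* A4 *holds for $0<\kappa<\kappa_*$. Let $h_0=h_L=0$, and for $0<j<L$ let $h_j=\{\mathrm E(\psi\mid\eta=\tau_j)-\psi\}1\{\eta\le\tau_j\}$. Under* A3 *with $\kappa<\kappa_*$,*

$$\big\{\sqrt n(\hat D_j-D_j)\big\}_{j=1}^L\xrightarrow{\mathcal L}\big\{\mathbb G(\tilde h_j-\tilde h_{j-1})\big\}_{j=1}^L.$$

*If $b=0$ and $L\ge4$, then $D_j\ne0$ for some $j$.*

The Hosmer–Lemeshow statistic is at least $n\sum_j\hat D_j^2$. When $b=0$ and $L\ge4$, the usual test therefore rejects a correct model with probability tending to one. Result 3 supplies the appropriate centering and covariance.

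**4. Special cases and discussion.** Consider least squares with $k=0$, and suppose that $y$ has mean zero, variance one and fourth moment $\mu_4$. Then $\pi=\lambda/(1+\lambda)$ and $\psi=(1-\pi)(rG-y)$. The function $\psi^2-\eta\psi+\xi=\xi-y\psi$ has mean one under every $P_\gamma$, so $h=\psi^2$ has $\tilde h=\xi-y\psi$. At the solution of (3), $\pi=\kappa$ and $r^2=\kappa/(1-\kappa)$. Hence

$$\operatorname{Var}\tilde h=2(1-\kappa)+(\mu_4-3)(1-\kappa)^2.$$

For normal errors this agrees with the exact $\chi^2_{n-p}$ law of the residual sum of squares. The mark contributes $\kappa(1-\kappa)$ to this variance.

For quantile regression, $\xi=1\{y=\eta\}$ almost surely, so $h=1\{y=\eta\}$ has $\tilde h=0$. This agrees with the fact that exactly $p$ residuals vanish.

Our proof uses the normality of $z_i$ in an essential way. It does not cover the fixed designs allowed, for smaller $p$, in [6, 19], and it does not cover penalized estimators. Whether the same limit holds for covariates with independent non-Gaussian coordinates is left open.

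## APPENDIX

Parametrize the graph of $\partial\ell(y,\cdot)$ by $v=\eta+\psi$. By A2, $\eta$ and $\psi$ are Lipschitz in $v$, and $C^1$ outside a finite exceptional set. Their derivatives $\dot\eta,\dot\psi$ are nonnegative and sum to one. We identify $o$ with $(y,a,v,\xi)$. With $\phi$ the standard normal density, the conditional density of $(v,\xi)$ given $(y,a)$ under $P_\gamma$ is

$$\frac1r\,\phi\Big(\frac{\eta+\lambda\psi-a^\top\theta}{r}\Big)(\lambda\dot\psi)^\xi\,\dot\eta^{1-\xi}. \tag{6}$$

In particular, $v$ has a positive conditional density. Monotonicity gives $|\eta|+\lambda|\psi-\psi^0|=|a^\top\theta+rG-\lambda\psi^0|$, so the fourth moments of $\eta$ and $\psi$ are locally bounded in $\gamma$.

For a set of observations with their $(y_i,a_i)$ fixed, put $\Psi(v)=\sum_iw_i\psi_i$. Call the set *regular* if no $v_i$ is exceptional and the derivative $\dot\Psi$ has rank $k+1$. Let $\delta(\Psi-x)\,dv$ be surface measure on the regular part of $\{\Psi=x\}$, divided by $\det(\dot\Psi\dot\Psi^\top)^{1/2}$. If $v=(v',v'')$ and $\partial\Psi/\partial v''$ is square and nonsingular, this measure is locally $dv'/|\det\partial\Psi/\partial v''|$. Three standard facts follow.

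- F1. Integrating over $x$ gives Lebesgue measure on the regular set.
- F2. Where a subset of the observations is regular, one may integrate first over that subset with the other $v_i$ fixed, and then over the other $v_i$ with Lebesgue measure.
- F3. The Jacobian of a map $\Xi$ on the level set, relative to this measure, is $|\det D(\Psi,\Xi)|$ for any $C^1$ extension of $\Xi$.

For $x=(x',x'')\in\mathbb R^{k+1}\times\mathbb Z$, let $P^n_{\gamma,x}$ be the measure obtained from $P_\gamma^n$ by replacing $dv$ with $1\{\sum_i\xi_i=x''\}\,\delta(\Psi-x')\,dv$. Put $x_n=(0,p)$ and

$$K(o)=\begin{pmatrix}\xi ww^\top&-\xi w\psi\\ \xi\psi w^\top&(1-\xi)\psi^2\end{pmatrix}.$$

Four lemmas lead to Result 1. The first describes the fitted sample for finite $n$.

LEMMA A.1. *Assume* A1, A2, *$q\ge1$ and $p<n$. Let $\mathcal A_n$ be the event that* (1) *has a unique solution, that $\hat\beta\neq0$ and $\hat\psi\ne0$, and that the fitted sample is regular. On $\mathcal A_n$, the law of $(\hat\theta,\hat r,\{y_i,a_i,\hat\eta_i,\hat\psi_i\}_{i\le n})$ is obtained by integrating $\lambda$ and the marks out of the nonnegative measure*

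$$M_n=\frac{2}{r^3\lambda^k}\det\Big\{\sum_{i=1}^nK(o_i)\Big\}\,P^n_{\gamma,x_n}(do)\,d\gamma. \tag{7}$$

*In particular, $M_n$ has total mass $\Pr(\mathcal A_n)\le1$.*

PROOF. Condition on all $(y_i,a_i)$. Let $A$ and $Z$ have rows $a_i^\top$ and $z_i^\top$, and write $\eta,\psi$ for vectors of length $n$. Let $\mathcal E$ consist of all $(v,\theta,r,\omega,V)$ such that $v$ is regular, $\Psi(v)=0$, $\psi\neq0$, $r>0$, $\omega$ is a unit vector in $\mathbb R^q$, and $V$ is an $n\times q$ matrix with $V\omega=0$ and $V^\top\psi=0$. This is a $C^1$ manifold of dimension $nq$. Give it the measure $\delta(\Psi)\,dv\,d\theta\,dr\,d\omega\,dV$, where $d\omega$ is surface measure and $dV$ is Lebesgue measure on the linear space of admissible $V$. Define

$$g=(\eta-A\theta)/r,\qquad \Xi=g\omega^\top+V.$$

On $\mathcal E$ we have $A^\top\psi=0$ and $g^\top\psi=0$. Therefore $(\theta,r\omega,\psi)$ solves (1) for the design $Z=\Xi$. Conversely, each regular solution with $\hat\beta\ne0$ and $\hat\psi\ne0$ gives exactly one point of $\Xi^{-1}(Z)$.

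Such solutions form a relatively open subset of the set of all solutions. That set is convex, being the set of primal and dual optima of a convex problem. By Sard's theorem and the inverse function theorem, $\Xi^{-1}(Z)$ is discrete for almost every $Z$. Almost surely, then, it is a single point on $\mathcal A_n$ and is empty otherwise. The required law is thus found by the change of variables $Z=\Xi$.

To compute the Jacobian at a point, rotate $\mathbb R^q$ so that $\omega$ is the first basis vector, $V=[0,W]$ and $d\omega=(0,d\omega')$. Let $X=[A,g,W]$, $\Delta_0=\operatorname{diag}(\dot\eta_i)$ and $\Delta_1=\operatorname{diag}(\dot\psi_i)$. Variations of $V$ within its linear space contribute an identity block. Differentiating $V\omega=0$ and $V^\top\psi=0$ shows that the components of $d\Xi$ orthogonal to that space are

$$r^{-1}\big\{\Delta_0\,dv-X(d\theta,dr,r\,d\omega')\big\}\qquad\text{and}\qquad-\|\psi\|^{-1}W^\top\Delta_1\,dv. \tag{8}$$

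The first is the first column of $d\Xi$. The second lists the components of the other columns along $\psi$. Also,

$$d\Psi=\big(A^\top\Delta_1\,dv,\ \eta^\top\Delta_1\,dv+\psi^\top\Delta_0\,dv\big).$$

Since $X^\top\psi=0$, the term $\psi^\top\Delta_0\,dv$ is a linear combination of the rows in (8). Row operations therefore reduce the last row of $d\Psi$ to $rg^\top\Delta_1\,dv$. By F3, the Jacobian is $r^{q-n}\|\psi\|^{1-q}$ times

$$\det\begin{pmatrix}\Delta_0&-X\\X^\top\Delta_1&0\end{pmatrix}=\sum_{|s|=p}\det(X_s)^2\prod_{i\in s}\dot\psi_i\prod_{i\notin s}\dot\eta_i,$$

where $X_s$ consists of the rows indexed by $s$. This identity follows from the Cauchy–Binet formula when $\Delta_0$ is invertible, and by continuity in general.

The standard normal density at $\Xi$ is $\phi(0)^{q-1}\prod_i\phi(g_i)$ times the density under which the columns of $W$ are independent $N(0,I-\psi\psi^\top/\|\psi\|^2)$. Fix $s$, and put $\xi_i=1\{i\in s\}$ and $B=[A,g]_s$. If $B$ has full rank, let the $q-1$ columns of $O$ be an orthonormal basis of the orthogonal complement of its range. Then $\det(X_s)^2=\det(B^\top B)\det(O^\top W_s)^2$, and

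$$\mathrm E\det(X_s)^2=(q-1)!\det(B^\top B)\Big(1-\frac{\|O^\top\psi_s\|^2}{\|\psi\|^2}\Big)=\frac{(q-1)!}{r^2\|\psi\|^2}\det\Big\{\sum_iK(o_i)\Big\}.$$

The last step is the Schur complement formula, together with $\eta=A\theta+rg$. If $B$ is rank deficient, the first and last expressions both vanish.

By the duplication formula, the area of the unit sphere in $\mathbb R^q$ times $\phi(0)^{q-1}(q-1)!$ equals $C_q=2^{(q+1)/2}\Gamma((q+1)/2)$. After integrating out $V$ and $\omega$, the density with respect to $\delta(\Psi)\,dv\,d\theta\,dr$ is therefore

$$\frac{C_q\,r^{q-2}}{\|\psi\|^{q+1}}\sum_{\xi:\sum\xi_i=p}\det\Big\{\sum_iK(o_i)\Big\}\prod_i\frac{\phi(g_i)}{r}\dot\psi_i^{\xi_i}\dot\eta_i^{1-\xi_i}.$$

Finally, $g^\top\psi=0$ and the gamma integral give

$$\frac{C_q}{\|\psi\|^{q+1}}\prod_i\phi(g_i)=\frac2{r^{q+1}}\int_0^\infty\lambda^q\prod_i\phi(g_i+\lambda\psi_i/r)\,d\lambda.$$

Substitute this, write $\lambda^q=\lambda^{-k}\prod_i\lambda^{\xi_i}$, and compare with (6). □

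LEMMA A.2. *Under* A1, A2 *and* A4, *$|\det J|=2r_0^{-3}\lambda_0^{-k}\det(PK)>0$.*

PROOF. Drop the subscript zero, and let $H=P\xi ww^\top$, $c=P\xi w\psi$ and $\nu=P(1-\xi)\psi^2$. Since $\ell(y,\cdot)$ is finite and not affine, $\psi$ is nonconstant and is nonzero on a half-line of values of $\eta$. Hence $\nu>0$ and $\mathrm E(\xi\mid y,a)>0$.

Suppose that $\xi(\alpha_1^\top a+\alpha_2\eta)=0$ almost surely. If $\alpha_2\ne0$, then $\psi$ can increase only at $\eta=-\alpha_1^\top a/\alpha_2$. The loss then almost surely has a kink there, contrary to A2. So $\alpha_2=0$, and then $\alpha_1=0$ by A1. Thus $H$ is positive definite, and

$$\det(PK)=\det(H)\,(\nu+c^\top H^{-1}c)>0.$$

The family (6) is smooth in $\gamma$ with continuous Fisher information. With the moment bounds above, this implies that $J$ is the derivative of $P_\gamma\zeta$. We may also differentiate through (2), by dominated convergence. This gives $\lambda\,d\psi=\pi\Delta$ and $d\eta=(1-\pi)\Delta$, where

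$$\Delta=a^\top d\theta+G\,dr-\psi\,d\lambda=w^\top\alpha+\psi\alpha_0,$$

with $\alpha=(d\theta-\theta\,dr/r,\ dr/r)$ and $\alpha_0=\lambda\,dr/r-d\lambda$. The map $d\gamma\mapsto(\alpha,\alpha_0)$ has determinant $-1/r$.

Since $Pw\psi=0$, we have $R:=\mathrm E[(1-\pi)\psi\Delta]=-c^\top\alpha+\nu\alpha_0$. Direct differentiation gives $d(\lambda^2r^{-2}P_\gamma\psi^2)=-2\lambda r^{-2}R$. Using (4), we obtain

$$d(P_\gamma w\psi)=\frac{H\alpha+c\alpha_0}{\lambda}+\begin{pmatrix}0\\R\end{pmatrix},\qquad d(P_\gamma\xi)=\frac\lambda{r^2}(-\theta^\top,1)\,d(P_\gamma w\psi)-\frac{2\lambda}{r^2}R.$$

Row operations now yield

$$|\det J|=\frac1r\cdot\frac1{\lambda^{k+1}}\cdot\frac{2\lambda}{r^2}\det\begin{pmatrix}H&c\\-c^\top&\nu\end{pmatrix}=\frac{2\det(PK)}{r^3\lambda^k}.\qquad\square$$

Let $\Sigma$ be the covariance of $\zeta$ under $P$, and let $\phi_\Sigma$ be the $N(0,\Sigma)$ density. Let $f_m(x)$ be the total mass of $P^m_{\gamma_0,x}$. By F1, $f_m$ is the density of $\sum_{i\le m}\zeta(o_i)$ on the event that the sample is regular. Here and below, $\mathbb R^{k+1}\times\mathbb Z$ carries Lebesgue measure times counting measure.

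LEMMA A.3. *Under* A1–A4, *$\Sigma$ is nonsingular. If $\varphi_m(x)=\phi_{m\Sigma}(x-mP\zeta)$, then $\|f_m-\varphi_m\|_1\to0$.*

PROOF. Suppose that $\partial(w\psi)/\partial v$ is almost surely orthogonal to $(\alpha_1,\alpha_2)$. Then $(\alpha_1^\top a+\alpha_2\eta)\psi$ is constant in $v$ for almost every $(y,a)$. As $v\to\pm\infty$ we have $\eta\to\pm\infty$, and in at least one direction $\psi$ stays away from zero. Hence $\alpha_2=0$. As $\psi$ is nonconstant, $\alpha_1=0$ also.

It follows that $k+1$ independent observations are regular with positive probability, and so $m$ observations are regular with probability tending to one. Choose a pattern of $k+1$ marks under which regularity has positive conditional probability. By F1, the sum of $w\psi$ over a group with this pattern has an absolutely continuous component. Its covariance is therefore nonsingular. So are $\Sigma_c=\mathrm E\operatorname{Cov}(w\psi\mid\xi)$ and, since $0<\kappa<1$, $\Sigma$.

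We use Prohorov's theorem (see [2]): standardized sums of i.i.d. vectors with finite second moments and a nonzero absolutely continuous component converge in total variation to the normal law.

Condition on any sequence of mark vectors with total $N=m\kappa+O(\sqrt m)$. For some fixed $c_0>0$ the sample contains $\lfloor c_0m\rfloor$ disjoint groups with the chosen pattern, and Prohorov's theorem applies to their sum. The remaining terms are independent of these and obey the ordinary central limit theorem. Since translation of a normal density is continuous in $L^1$, the whole sum $\sum_iw_i\psi_i$ is asymptotically normal in total variation, with covariance $m\Sigma_c$ and mean

$$N\,\mathrm E(w\psi\mid\xi=1)+(m-N)\,\mathrm E(w\psi\mid\xi=0).$$

This is the conditional law under $N(mP\zeta,m\Sigma)$, given that the last coordinate is $N$. Combining it with the de Moivre–Laplace local theorem for $N$ proves the claim. □

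Write $Q_n=n^{d/2}P^n_{\gamma_0,x_n}$ and $\mathbb G_nf=n^{-1/2}\sum_i\{f(o_i)-Pf\}$. For $0<\epsilon<1/4$, split the indices into blocks $I_0,I_1,I_2$, where $I_1$ and $I_2$ have size $m=\lfloor\epsilon n\rfloor$.

LEMMA A.4. *Under* A1–A4, *there are measures $Q_{n,\epsilon}\le Q_n$ with the following properties.*

(i) *For large $n$, the marginal of $Q_{n,\epsilon}$ on block $I_j$ is at most a constant times $P^{|I_j|}$. The constant does not depend on $n$, and for $j=1,2$ it does not depend on $\epsilon$.*

(ii) *For every finite vector $f$ of functions in $L^2(P)$ and every bounded Lipschitz $\Phi$,*

$$\lim_{\epsilon\to0}\limsup_{n\to\infty}\Big|\int\Phi(\mathbb G_nf)\,dQ_{n,\epsilon}-\phi_\Sigma(0)\,\mathrm E[\Phi(\mathbb Gf)\mid\mathbb G\zeta=0]\Big|=0.$$

PROOF. Let $U_j=\sum_{i\in I_j}\zeta(o_i)$ and $\bar f=\min(f_m,\varphi_m)$. Define $Q_{n,\epsilon}=\chi_1\chi_2Q_n$, where

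$$\chi_j=1\{I_j\text{ is regular}\}\min\{1,\varphi_m(U_j)/f_m(U_j)\}.$$

Integrate out block $I_2$ by F2. The marginal on $I_0\cup I_1$ has density

$$n^{d/2}\chi_1\,\bar f(x_n-U_0-U_1) \tag{9}$$

with respect to the i.i.d. law. Under the weight $\chi_1$, the sum $U_1$ has density $\bar f$, so the null set on which $f_m$ is infinite plays no role.

By (9), the marginal on $I_1$ has density at most $n^{d/2}\sup_x\mathrm E\varphi_m(x-U_0)$. The central limit theorem holds uniformly over the translates of a bounded Lipschitz function, so this bound is at most $\phi_{(1-\epsilon)\Sigma}(0)+o(1)$. By symmetry the same holds for $I_2$.

The marginal on $I_0$ has density $n^{d/2}(\bar f*\bar f)(x_n-U_0)$. By Lemma A.3,

$$\|\bar f*\bar f-\varphi_m*\varphi_m\|_\infty\le2\|\varphi_m\|_\infty\|\bar f-\varphi_m\|_1=o(n^{-d/2}).$$

A Riemann sum approximation gives $\|\varphi_m*\varphi_m-\varphi_{2m}\|_\infty=o(n^{-d/2})$. Let $R_jf$ be the contribution of block $I_j$ to $\mathbb G_nf$. By A3, $x_n=nP\zeta+o(\sqrt n)$, so the density on $I_0$ is $\phi_{2\epsilon\Sigma}(R_0\zeta)+o(1)$ uniformly. This proves (i), and shows that

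$$\int\Phi(R_0f)\,dQ_{n,\epsilon}\to\mathrm E\big[\Phi(\sqrt{1-2\epsilon}\,\mathbb Gf)\,\phi_{2\epsilon\Sigma}(\sqrt{1-2\epsilon}\,\mathbb G\zeta)\big].$$

As $\epsilon\to0$, the right side tends to the value in (ii). By (i), $\int\|R_jf\|\,dQ_{n,\epsilon}=O(\sqrt\epsilon)$ for $j=1,2$, so $R_0f$ may be replaced by $\mathbb G_nf$. □

PROOF OF RESULT 1, FUNCTIONAL CENTRAL LIMIT THEOREM. Lemma A.2 shows that $J$ is nonsingular. Let $T$ be the vector consisting of $\xi$, the entries of $K$, and all products of two entries of $(a,\eta,\psi)$. It is square integrable. By (6), $\log(dP_\gamma/dP)$ is an affine function of $T$ with coefficients smooth in $\gamma$. At $\gamma_0$ its gradient is $S$, and its Hessian has mean $-\mathcal I$, where $\mathcal I=PSS^\top$.

Substituting $\gamma=\gamma_0+u/\sqrt n$ in (7) gives

$$M_n=\Lambda_n(u,\mathbb G_nT)\,Q_n(do)\,du$$

for deterministic functions $\Lambda_n$. By Taylor's theorem and Lemma A.2, they converge uniformly on compact sets to the function $\Lambda$ given by

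$$\Lambda(u,\mathbb GT)=|\det J|\exp\big(u^\top\mathbb GS-u^\top\mathcal Iu/2\big).$$

Let $h$ be a finite vector of members of $\mathcal H$, and let $\Phi$ be bounded and Lipschitz. Multiplication by the exponential above shifts each Gaussian variable $\mathbb Gf$ by $(PfS^\top)u$. In particular, it shifts $\mathbb G\zeta$ by $Ju$. Therefore

$$\begin{aligned}
&\int\phi_\Sigma(0)\,\mathrm E\big[\Lambda(u,\mathbb GT)\,\Phi(u,\mathbb Gh)\mid\mathbb G\zeta=0\big]\,du\\
&\qquad=\int|\det J|\,\phi_\Sigma(-Ju)\,\mathrm E\big[\Phi\big(u,\mathbb Gh+(PhS^\top)u\big)\mid\mathbb G\zeta=-Ju\big]\,du\\
&\qquad=\mathrm E\,\Phi(-J^{-1}\mathbb G\zeta,\ \mathbb G\tilde h).
\end{aligned} \tag{10}$$

Choose compactly supported Lipschitz functions $0\le\chi^{(R)}\uparrow1$, and put

$$M_{n,\epsilon,R}=(\chi^{(R)}\Lambda_n)(u,\mathbb G_nT)\,Q_{n,\epsilon}(do)\,du\ \le\ M_n.$$

Apply Lemma A.4(ii) with $f=(T,h)$ for each $u$. The range of $u$ and the masses of $Q_{n,\epsilon}$ are bounded, so the conclusion may be integrated over $u$. It follows that $\int\Phi(u,\mathbb G_nh)\,dM_{n,\epsilon,R}$ approaches (10) when $n\to\infty$, then $\epsilon\to0$, and then $R\to\infty$.

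For $\Phi=1$, (10) equals one. But $M_n$ dominates $M_{n,\epsilon,R}$ and has mass $\Pr(\mathcal A_n)\le1$. Hence $\Pr(\mathcal A_n)\to1$, and the mass of $M_n-M_{n,\epsilon,R}$ vanishes in the same iterated limit. Consequently $\int\Phi\,dM_n$ converges to (10) for every $\Phi$. By Lemma A.1, this is the asserted joint convergence of finite-dimensional distributions.

It remains to prove asymptotic equicontinuity. Fix $R$ and $\epsilon$ so that $M_n-M_{n,\epsilon,R}$ has arbitrarily small mass for large $n$. The marginal of $M_{n,\epsilon,R}$ on the observations is at most a constant times $Q_{n,\epsilon}$. By Lemma A.4(i), its marginal on each block is at most a constant times the i.i.d. law.

Because $\mathcal H$ is $P$-Donsker, it is totally bounded in the standard deviation semimetric, and each block's contribution to $\mathbb G_n$ is asymptotically equicontinuous under the i.i.d. law. By domination this remains true under $M_{n,\epsilon,R}$. It then holds for the sum of the three contributions, and hence under $M_n$. Theorems 1.5.4 and 1.5.7 of [25] turn finite-dimensional convergence, total boundedness and asymptotic equicontinuity into convergence in $\ell^\infty(\mathcal H)$. □

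The next lemma verifies A4. Its proof is the Hilbert space argument of Bellec and Koriyama [3, 14], adapted to include an intercept.

LEMMA A.5. *The system* (3) *has a solution in the model of Section* 3.3 *for $0<\kappa<1$, and in the model of Section* 3.4 *for $0<\kappa<\kappa_*$.*

PROOF. On the space $L^2$ of functions of $(y,a,G)$, the functional $\mathcal R(\eta)=\mathrm E[\ell(y,\eta)-\ell(y,0)]$ is finite, convex and continuous, and so is weakly lower semicontinuous. We minimize it over the convex cone

$$\mathcal C=\{a^\top\theta+rG-e:\ r\ge0,\ \|e\|_2\le r\sqrt\kappa\}.$$

Suppose that $\|\theta\|+r$ is unbounded along a minimizing sequence. Dividing by it and passing to a weak limit gives $\bar\eta=a^\top\bar\theta+\bar rG-\bar e$, with $\|\bar e\|_2\le\bar r\sqrt\kappa$ and $\|\bar\theta\|+\bar r=1$. By convexity, $\mathcal R(t\bar\eta)\le0$ for all $t>0$. Divide by $t$ and let $t\to\infty$, using monotone convergence.

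In the linear model this forces $\bar\eta=0$, which is impossible because $\|\bar\theta+\bar rG\|_2>\bar r\sqrt\kappa$. In the logistic model it forces $(2y-1)\bar\eta\ge0$. If $\bar r=0$, this gives $\bar\theta=0$, since both responses are possible at every $a$. If $\bar r>0$, it gives $\bar r^2\kappa_*\le\|\bar e\|_2^2\le\bar r^2\kappa$. Both are contradictions.

A minimizer $\eta=a^\top\theta+rG-e$ therefore exists. By optimality, there is $\psi\in L^2$ with $\psi\in\partial\ell(y,\eta)$ almost surely and $\mathrm E\psi\eta'\ge0=\mathrm E\psi\eta$ for all $\eta'\in\mathcal C$. Thus

$$\mathrm Ea\psi=0,\qquad\mathrm EG\psi\ge\sqrt\kappa\|\psi\|_2,\qquad r\,\mathrm EG\psi=\mathrm Ee\psi\le r\sqrt\kappa\|\psi\|_2. \tag{11}$$

We have $\psi\ne0$. This is clear for the logistic loss. In the linear model, $\psi=0$ would give $\eta=y$ and $\|e\|_2^2=r^2+\mathrm E(y-\theta)^2>r^2\kappa$. We also have $r>0$. Otherwise $\psi$ would almost surely be a function of $(y,a)$, so that $\mathrm EG\psi=0$, contrary to (11).

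Equality therefore holds throughout (11), and $e=\lambda\psi$ with $\lambda=r\sqrt\kappa/\|\psi\|_2$. Hence (2) holds and $\mathrm Ew\psi=0$. By (4), $P_\gamma\xi=\kappa$. □

PROOF OF RESULT 2, RESIDUAL EMPIRICAL PROCESS. A1 and A2 are immediate, the last part of A2 because $\varepsilon$ has no atoms. Lemma A.5 gives A4. The indicators $1\{y-\eta\le t\}$ form a Donsker class under any law.

By (2), $y-\eta\le t$ exactly when $y-rG\le t+\theta+\lambda\rho'_+(t)$. The probability of this event at $\gamma_0$ is $F(t)$. Its gradient in $\gamma$ is the row vector in the statement, the derivative in $r$ being given by the heat equation. Now apply Result 1. □

PROOF OF RESULT 3, GROUPED RESIDUALS. Lemma A.5 gives A4, and Result 1 applies to the Donsker class of functions $1\{\eta\le t\}$ and $\psi1\{\eta\le t\}$. By (6), $\eta$ has a positive continuous density $f_\eta$, and $\bar\psi(t)=\mathrm E(\psi\mid\eta=t)$ is continuous.

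We use the expansion of Randles [21], which combines equicontinuity with differentiation of the mean. For $0<j<L$ it gives

$$f_\eta(\tau_j)(\hat\tau_j-\tau_j)=-(\hat P_n-P)1\{\eta\le\tau_j\}+o_p(n^{-1/2}),$$

$$\hat P_n\psi1\{\eta\le\hat\tau_j\}=\hat P_n\psi1\{\eta\le\tau_j\}+\bar\psi(\tau_j)f_\eta(\tau_j)(\hat\tau_j-\tau_j)+o_p(n^{-1/2}).$$

Also $\hat P_n\psi=P\psi=0$. Taking differences,

$$\hat D_j-D_j=(\hat P_n-P)(h_j-h_{j-1})+o_p(n^{-1/2}),$$

and the limit law follows.

If $b=0$, then $a=1$, and (6) gives

$$\operatorname{logit}P(y=1\mid\eta=t)-t=\operatorname{logit}P(y=1)+\frac{\lambda_0}{r_0^2}\Big\{t+\lambda_0\sigma(t)-\theta_0-\frac{\lambda_0}2\Big\}-t.$$

The second derivative of the right side has exactly one zero, so the function has at most three zeros. It has the sign of $-\bar\psi(t)$. When $L\ge4$, some interval $(\tau_{j-1},\tau_j)$ contains no zero, and for that group $D_j\ne0$. □
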